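\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[cm]{fullpage}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Z}{\mathbb{Z}_2}
\newcommand{\LH}{\operatorname{LHom}}
\newcommand{\maj}{\operatorname{maj}}

\title{A dichotomy for list homomorphisms to signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A signed graph is a graph whose edges are positive, negative, or both,
and a homomorphism of signed graphs may switch the signs at some vertices
before mapping them.
It has been an open problem to describe, in graph-theoretic terms,
the signed graphs $H$ for which the list homomorphism problem to $H$
is solvable in polynomial time.
We give such a description for all signed graphs.
The problem is NP-complete if the bipartite double of $H$ contains
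an invertible pair, a chain, an unbalanced 4-cycle, or
a new obstruction that we call a twisted chain,
and it is solvable in polynomial time otherwise.
The four obstructions can be detected in $O(n^4)$ time,
where $n$ is the number of vertices of $H$.
The proof also shows that local consistency solves all the polynomial cases,
and that the classification conjectured by Kim and Siggers
for weakly balanced signed graphs holds with loops placed arbitrarily.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{signed graph} is a graph, possibly with loops, in which every edge is
\emph{blue} (positive), \emph{red} (negative), or \emph{bicoloured} (both).
To \emph{switch} at a vertex is to exchange blue and red
on the non-loop edges incident with it.
A \emph{homomorphism} from a signed graph $G$ to a signed graph $H$
is a vertex map that preserves both colours after some switchings in $G$.
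See~\cite{NRS15,Zaslavsky82} for background.
For a fixed $H$, the \emph{list homomorphism problem} $\LH(H)$ asks,
given $G$ and a list $L(x) \subseteq V(H)$ for each vertex $x$ of $G$,
whether some homomorphism maps every vertex into its list.

The two neighbouring problems are well understood.
For graphs without signs, Feder, Hell, and Huang~\cite{FHH03} proved that
the list problem is polynomial for bi-arc graphs and NP-complete for all others.
For signed graphs without lists, the classification was conjectured
in~\cite{BFHN17} and completed by Brewster and Siggers~\cite{BS18}.
The theorem of Bulatov and Zhuk~\cite{Bulatov17,Zhuk20} implies that
every $\LH(H)$ is polynomial or NP-complete as well.
Its criterion, however, is the existence of a certain polymorphism,
and it does not tell us which signed graphs have one.

A structural classification of $\LH(H)$ was asked for in~\cite{BFHN17,trees}.
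It is known for signed graphs without bicoloured edges~\cite{Bordeaux},
for signed trees with loops allowed~\cite{trees}, and
for irreflexive signed graphs whose unicoloured edges form
a spanning path or cycle~\cite{separable}.
Kim and Siggers~\cite{KS23} conjectured a classification for
\emph{weakly balanced} signed graphs,
which can be switched so that all unicoloured edges have the same colour.
Their conjecture has been proved when $H$ is reflexive or
irreflexive~\cite{BBHJR24,KS23}.
For general signed graphs, even irreflexive ones,
Bok, Brewster, Hell, Jedli\v{c}kov\'a, and Rafiey~\cite{BBHJR24}
point out that no classification had been conjectured.
In this paper we classify $\LH(H)$ for every signed graph $H$.
Three of our four obstructions are known ones.
The fourth, the twisted chain, is a walk on pairs of vertices
that leads from a constraint imposed by a bicoloured edge
to a pair whose relative sign is ambiguous.

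Section~\ref{section:classification} states the classification,
and Section~\ref{section:correctness} proves it.
Section~\ref{section:conclusion} closes with some open problems.

\section{The classification}\label{section:classification}
\subsection{Preliminaries}

\paragraph{Notation}
All graphs are finite.
We describe a signed graph by a symmetric function $\sigma$
with values $\sigma(uv) \subseteq \Z$.
The value is $\emptyset$ for a non-edge, $\{0\}$ for a blue edge,
$\{1\}$ for a red edge, and $\Z$ for a bicoloured edge.
Blue and red edges are \emph{unicoloured}, and for such an edge
we treat $\sigma(uv)$ as an element of $\Z$, its \emph{sign}.
A solution of an instance $(G, L)$ of $\LH(H)$ thus gives each vertex $x$
an image $h(x) \in L(x)$ and a \emph{bit} $s(x) \in \Z$ such that
\[
\sigma_G(xy) + s(x) + s(y) \subseteq \sigma_H(h(x)h(y))
\quad \mbox{for every edge $xy$ of $G$.}
\]

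The sign of a walk of unicoloured edges is the sum of the signs of its edges.
A cycle or closed walk is \emph{unbalanced} if
its edges are unicoloured and its sign is $1$.
Every unbalanced closed walk contains an unbalanced cycle,
and a shortest unbalanced cycle has no unicoloured chord.
A bipartite signed graph is weakly balanced if and only if
it has no unbalanced cycle.
A \emph{region} is a connected component of the spanning subgraph
formed by the unicoloured edges.
We write $\beta(v)$ for the set of vertices joined to $v$ by a bicoloured edge.

The \emph{bipartite double} $H^*$ of $H$ has the two \emph{sides}
$V(H) \times \{0\}$ and $V(H) \times \{1\}$,
and $\sigma((u, 0)(v, 1)) = \sigma(uv)$ for all $u, v \in V(H)$.
Exchanging the two sides is an automorphism of $H^*$.

\paragraph{Special min orderings}
Let $B$ be a bipartite signed graph with two fixed sides.
A \emph{min ordering} of $B$ is a linear ordering of each side such that
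$xy'$ is an edge whenever $xy$ and $x'y'$ are edges with $x < x'$ and $y' < y$.
It is \emph{special} if, at every vertex,
the bicoloured neighbours come before the unicoloured neighbours.

A \emph{pair} is an ordered pair of vertices from the same side, possibly equal.
The \emph{pair digraph} has an arc $(u, v) \to (u', v')$
if $uu'$ and $vv'$ are edges and $uv'$ is not.
It is \emph{skew-symmetric}: this arc exists if and only if
$(v', u') \to (v, u)$ does.
A pair $(u, v)$ is \emph{special}, with \emph{witness} $z$,
if $zu$ is bicoloured and $zv$ is unicoloured.
It is \emph{forced}, written $u \prec v$,
if it can be reached from a special pair by a directed walk,
possibly of length zero.
It is \emph{free} if neither $u \prec v$ nor $v \prec u$.
In a special min ordering, $u \prec v$ implies $u < v$.

Two edges $uu'$ and $vv'$, with $u$ and $v$ in the same side,
are \emph{independent} if $uv'$ and $vu'$ are non-edges.
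In that case $u \prec v$ if and only if $u' \prec v'$,
and $v \prec u$ if and only if $v' \prec u'$.

A pair $(u, v)$ with $u \neq v$ is \emph{invertible} if
it lies in the same strong component of the pair digraph as $(v, u)$.
A \emph{chain} is a directed walk from a special pair to the reverse of a special pair.
By skew-symmetry, $B$ has a chain if and only if
$u \prec v$ and $v \prec u$ for some pair.
(The definition in~\cite{BBHJR24,trees} allows a second kind of step.
Such a step is an arc or ends in a special pair,
so the same graphs have chains under both definitions.)

\begin{theorem}[\cite{BBHJR24}]\label{theorem:special}
Let $B$ be a bipartite signed graph.
\begin{enumerate}
\item[(a)] $B$ has a special min ordering if and only if
it has no chain and no invertible pair.
\item[(b)] If $B$ is weakly balanced and has no special min ordering,
then $\LH(B)$ is NP-complete.
\end{enumerate}
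\end{theorem}
Part~(a) is stated in~\cite{BBHJR24} for weakly balanced graphs.
It does not mention signs, so the general form follows by
recolouring all red edges blue.
We also need the following case of the dichotomy without lists.
\begin{theorem}[\cite{BS18}]\label{theorem:cycle}
If $C$ is an unbalanced cycle of even length at least $4$,
then $\LH(C)$ is NP-complete.
\end{theorem}

\paragraph{Polymorphisms}
As in~\cite{BFHN17,trees}, we view $\LH(H)$ as a constraint satisfaction problem.
Its domain is $A = V(H) \times \Z$, and its relations are
the sets $L \times \Z$ for $L \subseteq V(H)$ together with
\[
E_\varepsilon = \{ ((u, a), (v, b)) \colon\ a + b + \varepsilon \in \sigma(uv) \},
\qquad \varepsilon \in \Z.
\]
We call $u$ the \emph{vertex} and $a$ the \emph{bit} of $(u, a)$,
and we write $p \sim q$ for $(p, q) \in E_0$.
A \emph{polymorphism} is an operation that preserves all the relations.
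For an operation on $A$ to be a polymorphism, it is enough that
it preserves $\sim$, commutes with complementing all bits,
and always returns the vertex of one of its arguments.

An algebra is \emph{idempotent} if its operations satisfy $f(x, \ldots, x) = x$.
We call an idempotent algebra \emph{linear} if its universe carries an abelian group
such that every operation has the form $r_1(x_1) + \cdots + r_k(x_k)$,
where the $r_i$ are group endomorphisms whose sum is the identity.
A constraint satisfaction problem has \emph{bounded width}
if it is decided by local consistency checking, which takes polynomial time.
We use the theorem of Barto and Kozik, with its hypothesis in the local form
that follows from the work of Valeriote.
\begin{theorem}[\cite{BK14,Valeriote09}]\label{theorem:width}
Let $\mathbf{A}$ be a finite idempotent algebra.
If no subalgebra of $\mathbf{A}$ has a linear quotient with more than one element,
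then every finite set of relations preserved by $\mathbf{A}$
defines a problem of bounded width.
\end{theorem}

Finally, we need a theorem on graphs without signs.
It combines the characterization of bi-arc graphs in~\cite{FHH03}
with the description of min orderings in~\cite{HMNR12}; see also~\cite{KS23}.
\begin{theorem}[\cite{FHH03,HMNR12}]\label{theorem:majority}
If $H^*$ has a min ordering, then there is an operation $\mu$ on $V(H)$
that preserves adjacency and satisfies
$\mu(u, v, w) \in \{u, v, w\}$ and
$\mu(u, u, v) = \mu(u, v, u) = \mu(v, u, u) = u$ for all $u, v, w$.
\end{theorem}

\subsection{The classification}
Let $B$ be a bipartite signed graph.
A \emph{ladder} to a pair $(u, v)$ consists of a vertex $z$, its \emph{top},
and pairs $(u_1, v_1), \ldots, (u_k, v_k) = (u, v)$ with $k \geq 1$, its \emph{rungs},
such that
\begin{itemize}
\item $zu_1$ and $zv_1$ are distinct unicoloured edges, and
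\item $u_iu_{i+1}$ and $v_iv_{i+1}$ are independent unicoloured edges
for $1 \leq i < k$.
\end{itemize}
The walks $(z, u_1, \ldots, u_k)$ and $(z, v_1, \ldots, v_k)$ are its \emph{rails},
and its \emph{sign} is the sum of the signs of the rails.
For $u \neq v$, let $\Gamma(u, v)$ be the set of signs of the ladders to $(u, v)$,
and let $\Gamma(u, u) = \{0\}$.
Clearly $\Gamma(u, v) = \Gamma(v, u)$.
The pair $(u, v)$ is \emph{linked} if $\Gamma(u, v) \neq \emptyset$,
and it is \emph{twisted} if $\Gamma(u, v) = \Z$.
The two vertices of a linked pair lie in one region.
A \emph{twisted chain} is a directed walk in the pair digraph
from a special pair to a twisted pair.
Thus $B$ has a twisted chain if and only if some forced pair is twisted.

\begin{theorem}\label{theorem:main}
Let $H$ be a signed graph. Suppose that
\begin{enumerate}
\item $H^*$ has a special min ordering,
that is, it has no invertible pair and no chain,
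\item $H^*$ has no unbalanced 4-cycle, and
\item $H^*$ has no twisted chain.
\end{enumerate}
Then $\LH(H)$ has bounded width, and so it is solvable in polynomial time.
If one of the three conditions fails, then $\LH(H)$ is NP-complete.
\end{theorem}

Figure~\ref{figure:example} shows that the third condition cannot be dropped.
The graph has no unbalanced 4-cycle, and
$z < t_2 < s_2 < w'$, $z' < t_1 < s_1 < w$ is a special min ordering.
But the special pair $(z', w)$ is twisted:
the ladders with top $z$ and rungs $(t_1, w), (t_2, w'), (z', w)$
and $(s_1, w), (s_2, w'), (z', w)$ have different signs.
If $w$ and $w'$ are deleted, what remains is
a polynomial case found in~\cite{separable}.
It still has the twisted pair $(t_1, s_1)$, but this pair is free.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={draw,circle,fill=white,minimum size=5pt,inner sep=0pt}]
\node[v,label=above:$w'$] (wp) at (-3,0) {};
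\node[v,label=above:$w$] (w) at (-1.5,0) {};
\node[v,label=above:$z$] (z) at (0,0) {};
\node[v,label=right:$z'$] (zp) at (4.5,0) {};
\node[v,label=above:$t_1$] (t1) at (1.5,1) {};
\node[v,label=above:$t_2$] (t2) at (3,1) {};
\node[v,label=below:$s_1$] (s1) at (1.5,-1) {};
\node[v,label=below:$s_2$] (s2) at (3,-1) {};
\draw[thick] (wp) -- (w) -- (z) -- (t1) -- (t2) -- (zp) -- (s2);
\draw[thick] (z) -- (s1);
\draw[thick,dashed] (s1) -- (s2);
\draw[thick,double,double distance=2pt] (z) -- (zp);
\end{tikzpicture}
\caption{A bipartite signed graph with a twisted chain and no other obstruction.
Solid edges are blue, the dashed edge is red, and the double edge is bicoloured.}
\label{figure:example}
\end{figure}

\paragraph{Testing the conditions}
Let $H$ have $n$ vertices.
The pair digraph of $H^*$ has $O(n^2)$ vertices and $O(n^4)$ arcs,
so its strong components and its forced pairs can be found in $O(n^4)$ time.
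A search on the triples $(u, v, \varepsilon)$ with $\varepsilon \in \Z$
computes all the sets $\Gamma(u, v)$ within the same bound,
and there are $O(n^4)$ cycles of length 4.
\begin{theorem}
The conditions of Theorem~\ref{theorem:main} can be tested in $O(n^4)$ time.
\end{theorem}

The double of $H^*$ consists of two copies of $H^*$.
Hence $\LH(H)$ and $\LH(H^*)$ always fall on the same side of the dichotomy,
as they do for graphs without signs~\cite{FHH03}.
Also, two ladders of different signs to the same pair
form an unbalanced closed walk.
If $H$ is weakly balanced, then so is $H^*$, and
the second and third conditions hold automatically.
We obtain the classification conjectured by Kim and Siggers~\cite{KS23},
who phrase polynomial solvability in terms of polymorphisms.
\begin{theorem}\label{theorem:KS}
Let $H$ be a weakly balanced signed graph with any set of loops.
Then $\LH(H)$ is solvable in polynomial time if $H^*$ has a special min ordering,
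and it is NP-complete otherwise.
\end{theorem}

\section{Correctness of the classification}\label{section:correctness}
We call a bipartite signed graph \emph{clean} if it has
no chain, no unbalanced 4-cycle, and no twisted chain.
Induced subgraphs of a clean graph are clean,
and every twisted pair of a clean graph is free.
The three conditions of Theorem~\ref{theorem:main} say that
$H^*$ is clean and has a special min ordering.

The proof has three stages.
\begin{itemize}
\item In a clean graph with a special min ordering, twisted pairs occur only
inside certain sets of parallel edges, which we call bundles.
The rest of the graph cannot distinguish the vertices at one end of a bundle.
\item A gadget shows that chains and twisted chains give NP-completeness.
Bundles then reduce the remaining hard cases to
Theorems~\ref{theorem:special} and~\ref{theorem:cycle}.
\item For the polynomial cases we construct a binary polymorphism that handles
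the forced pairs and a ternary one that handles the free pairs.
\end{itemize}
The division of labour in the last stage follows the work of
Bulatov~\cite{Bulatov11} and of Hell and Rafiey~\cite{HR11}
on list problems without signs.

\subsection{Definitions and facts}
Throughout this subsection, $B$ is a bipartite signed graph.
We first show that a bicoloured edge affects the whole region of its end.
\begin{claim}\label{claim:wave}
Let $(u, v)$ be a pair within one region.
If $u \not\prec v$, then $\beta(u) \subseteq \beta(v)$.
\end{claim}
\begin{proof}
Fix $b \in \beta(u)$.
We prove the following for every vertex $w$ in the region of $u$:
if $w$ is in the side of $u$, then $wb$ is bicoloured or $u \prec w$;
if $w$ is in the side of $b$, then $wu$ is bicoloured or $b \prec w$.
This holds for $w = u$.
Suppose that it holds for $w$ and that $ww'$ is unicoloured.
The assertion is symmetric in $u$ and $b$, so let $w$ be in the side of $u$.
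If $wb$ is bicoloured, then $(b, w')$ is special with witness $w$.
Otherwise $u \prec w$.
If $uw'$ is a non-edge, then $(u, w) \to (b, w')$, and
if $uw'$ is unicoloured, then $(b, w')$ is special with witness $u$.
So $w'u$ is bicoloured or $b \prec w'$, as required.
Taking $w = v$ gives $b \in \beta(v)$.
\end{proof}

\begin{claim}\label{claim:unicoloured}
Let $(u, v)$ be a pair within one region, let $uu'$ be a unicoloured edge,
and let $vv'$ be an edge.
If $v \not\prec u$ and $v' \not\prec u'$, then
none of $uv'$, $vu'$, $vv'$ is bicoloured.
\end{claim}
\begin{proof}
If $uv'$ were bicoloured, then $(v', u')$ would be special with witness $u$.
By Claim~\ref{claim:wave} we have $\beta(v) \subseteq \beta(u)$,
and $\beta(u)$ contains neither $u'$ nor $v'$.
\end{proof}

\emph{For the rest of this subsection, $B$ is clean.}
Let $zz'$ be a bicoloured edge, and consider the edges $xy$
such that $zx$ and $z'y$ are unicoloured.
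Let $X$ be the set of their ends $x$, and $Y$ the set of their ends $y$.
We have $z' \prec x$ with witness $z$.
Hence $xy$ is unicoloured, since otherwise $x \prec z'$ with witness $y$.
Define the \emph{type} of $xy$ to be
\[
c(xy) = \sigma(zx) + \sigma(xy) + \sigma(yz').
\]
Two of these edges with a common end have the same type,
as $B$ has no unbalanced 4-cycle.
So every vertex of $X \cup Y$ has a type,
and no edge joins a vertex of $X$ to a vertex of $Y$ of the other type.
If both types occur, we call $(X, Y)$ a \emph{bundle} with \emph{hinge} $zz'$.
The sets $X$ and $Y$ are its \emph{banks},
and the edges between them are \emph{the edges of the bundle}.
Everything that we prove about $X$, $Y$, $z$, $z'$
also holds for $Y$, $X$, $z'$, $z$.

Suppose that $x, x' \in X$ have different types,
and let $y, y' \in Y$ be neighbours of $x, x'$, respectively.
There is a ladder with top $z$ and the single rung $(x, x')$,
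and one with top $z'$ and the rungs $(y, y'), (x, x')$.
Their signs add up to $c(xy) + c(x'y') = 1$.
Hence $(x, x')$ is twisted, and therefore free.

\begin{claim}\label{claim:independent}
Let $xy$ be an edge of a bundle $(X, Y)$ with $x \in X$,
and let $vv'$ be an edge independent of $xy$.
If $(x, v)$ is a free pair within one region, then $v \in X$ and $v' \in Y$.
\end{claim}
\begin{proof}
The pair $(y, v')$ is free as well, and
$vv'$ is unicoloured by Claim~\ref{claim:unicoloured}.
So $x, y, v, v'$ and the ends of the hinge $zz'$ lie in one region.
The edge $zv$ is not bicoloured, since $v \not\prec x$.
As $z \in \beta(z')$, Claim~\ref{claim:wave} gives $z' \prec v$.
If $z'v'$ is a non-edge, then $(z', v) \to (y, v')$.
If it is bicoloured, then $(v', y)$ is special.
Both are impossible, so $z'v'$ is unicoloured.
By symmetry $zv$ is unicoloured, and $vv'$ is an edge of the bundle.
\end{proof}

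The next claim describes how a bundle is attached to the rest of the graph.
\begin{claim}\label{claim:bundle}
Let $(X, Y)$ be a bundle with hinge $zz'$.
\begin{enumerate}
\item[(a)] If $w \notin Y$ has a neighbour in $X$, then $w$ is adjacent to
every vertex of $X$, and these edges are all unicoloured or all bicoloured.
Moreover $wz'$ is bicoloured, so $w \prec y$ for every $y \in Y$.
\item[(b)] Every pair within $X$ is free.
\item[(c)] A bundle that shares a vertex with $(X, Y)$ has the same two banks.
If its hinge is $\tilde z\tilde z'$, with $\tilde z$ adjacent to $X$, then
$\sigma(zx) + \sigma(\tilde zx)$ is constant on $X$,
and the types defined by the two hinges differ by a constant.
\end{enumerate}
\end{claim}
\begin{proof}
(a) Let $x \in X$ be a neighbour of $w$.
Take any $x' \in X$ of the other type and a neighbour $y' \in Y$ of $x'$.
If $wx'$ were a non-edge, then $xw$ would be independent of $x'y'$,
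and Claim~\ref{claim:independent} would give $w \in Y$.
So $wx'$ is an edge.
Since $(x, x')$ is free, $wx$ and $wx'$ are both unicoloured or both bicoloured.
The same argument with $x'$ in place of $x$ covers the remaining vertices of $X$.

If $wz'$ is a non-edge, then $(z', x) \to (y', w) \to (x', x)$.
This is impossible because $z' \prec x$.
Suppose that $wz'$ is unicoloured, so that $z \prec w$ with witness $z'$.
If $wx$ is unicoloured, then $w \in Y$, and
if it is bicoloured, then $w \prec z$ with witness $x$.
Both are contradictions, and hence $wz'$ is bicoloured.

(b) By (a), no pair within a bank is special.
Suppose that some pair within $X$ or within $Y$ is forced, and choose one
at the smallest distance from the special pairs, say $(x_1, x_2)$ within $X$.
Let $(p, q)$ be its predecessor on a shortest walk.
Since $p$ is adjacent to $x_1$ but not to $x_2$, we have $p \in Y$ by (a).
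By the choice of $(x_1, x_2)$ we have $q \notin Y$.
Then (a) gives $q \prec p$, and $B$ has a chain.

(c) Let $(\tilde X, \tilde Y)$ be the other bundle, with $x \in X \cap \tilde X$.
Let $y \in Y$ and $\tilde y \in \tilde Y$ be neighbours of $x$.
By (a), $y \notin \tilde Y$ implies $y \prec \tilde y$,
and $\tilde y \notin Y$ implies $\tilde y \prec y$.
So we may choose $y \in Y \cap \tilde Y$.
Now $\tilde z \prec y$ with witness $\tilde z'$, and thus $\tilde z \notin Y$ by (b).
By (a), $\tilde z$ has unicoloured edges to all of $X$.
Likewise $\tilde z'$ has unicoloured edges to all of $Y$.
Hence $X \subseteq \tilde X$ and $Y \subseteq \tilde Y$,
and the reverse inclusions follow by symmetry.
Since $B$ has no unbalanced 4-cycle,
$\sigma(zx) + \sigma(\tilde zx)$ is constant on $X$ and
$\sigma(z'y) + \sigma(\tilde z'y)$ is constant on $Y$.
The assertion on types follows.
\end{proof}

In particular, distinct banks are disjoint, and
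it makes sense to say that two vertices of a bank have different types
without naming a hinge.
We now show that bundles account for all unbalanced cycles.
\begin{claim}\label{claim:hexagon}
Suppose that $B$ has a special min ordering, and
let $C$ be an unbalanced cycle with no unicoloured chord.
Then $C$ has length $6$, and it consists of the two ends of the hinge of a bundle
and four vertices of the banks of that bundle.
\end{claim}
\begin{proof}
The length of $C$ is at least 6.
Let $s_2$ be the largest vertex of $C$ in one of the sides,
and let $z' < s_1$ be its neighbours on $C$.
Write
\[
C = (z', s_2, s_1, z, t_1, t_2, \ldots, t_{2r}), \qquad r \geq 1.
\]
Since $z < s_2$ and $z' < s_1$, there is an edge $zz'$.
It is a chord, and so it is bicoloured.

A chord $s_2t_i$ would give $s_2 \prec t_{i+1}$ with witness $t_i$,
contrary to the choice of $s_2$.
Suppose that there is a chord $s_1t_j$, and take the largest such $j$.
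If $j = 2r$, then $s_1 \prec z'$ with witness $t_j$, contrary to $z' < s_1$.
Otherwise $s_1 \prec t_{j+1}$.
Together with $t_{j+2} < s_2$, the min ordering then gives the chord $s_1t_{j+2}$,
contrary to the choice of $j$.
Hence $s_1s_2$ is independent of every edge of the path $(t_1, \ldots, t_{2r})$.

There is thus a ladder with top $z'$ and rungs
$(t_{2r}, s_2), (t_{2r-1}, s_1), \ldots, (t_2, s_2), (t_1, s_1)$,
and one with top $z$ and the single rung $(t_1, s_1)$.
Their signs add up to the sign of $C$,
because $s_1s_2$ is traversed an odd number of times.
So $(t_1, s_1)$ is twisted, and both it and $(t_2, s_2)$ are free.
If $z't_2$ is a non-edge, then the special pair $(z', t_1)$ has an arc to $(s_2, t_2)$.
If it is bicoloured, then $(t_2, s_2)$ is special.
Hence $z't_2$ is unicoloured, and $r = 1$.
Since $C$ is unbalanced, $s_1s_2$ and $t_1t_2$ have different types
with respect to $zz'$.
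\end{proof}

\begin{claim}\label{claim:twisted}
Suppose that $B$ has a special min ordering.
Then every twisted pair lies within a bank.
\end{claim}
\begin{proof}
We first show that if $(x, v)$ is twisted and $x$ lies in a bank $X$
of a bundle $(X, Y)$, then $v \in X$.
Suppose not.
There is no unbalanced 4-cycle, so some ladder to $(x, v)$ has at least two rungs.
Hence $v$ has a neighbour $v'$ that is not adjacent to $x$.
Let $y \in Y$ be a neighbour of $x$.
Since $v \not\prec x$, Claim~\ref{claim:bundle}(a) shows that $vy$ is a non-edge.
So $vv'$ is independent of $xy$,
and Claim~\ref{claim:independent} gives $v \in X$, a contradiction.

Now let $(u, v)$ be twisted, and take two ladders of different signs to it.
Every rung of either ladder is twisted: it is reached along its own ladder,
and also by following the other ladder to $(u, v)$ and returning along its own.
The four rails form an unbalanced closed walk.
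Take a shortest unbalanced cycle in the subgraph induced by their vertices.
By Claim~\ref{claim:hexagon}, four of its vertices lie in banks.
There are at most two tops, so some rung has a vertex in a bank,
and by the first paragraph that rung lies within the bank.
By Claim~\ref{claim:bundle}(a), if a rung lies within one bank of a bundle,
then the next rung lies within the other.
Therefore $(u, v)$ lies within a bank.
\end{proof}

Suppose that $B$ has a special min ordering.
We define the \emph{offset} $\gamma(u, v)$ of a linked pair as follows.
If $u$ and $v$ lie in a bank $X$ with hinge $zz'$, let
$\gamma(u, v) = \sigma(zu) + \sigma(zv)$,
which does not depend on the hinge by Claim~\ref{claim:bundle}(c).
Otherwise let $\gamma(u, v)$ be the element of $\Gamma(u, v)$,
which is unique by Claim~\ref{claim:twisted}.
In both cases,
\begin{equation}\label{equation:offset}
\gamma(u, v) = \sigma(wu) + \sigma(wv)
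\quad \mbox{whenever $wu$ and $wv$ are unicoloured.}
\end{equation}
In the first case this holds because there is no unbalanced 4-cycle.
The last claim of this subsection says how offsets change along edges.
\begin{claim}\label{claim:transport}
Suppose that $B$ has a special min ordering.
Let $(u, v)$ be a linked pair, let $uu'$ be a unicoloured edge,
and let $vv'$ be an edge, with $v \not\prec u$ and $v' \not\prec u'$.
Then $vv'$ is unicoloured, $(u', v')$ is linked, and
\[
\gamma(u, v) + \gamma(u', v') = \sigma(uu') + \sigma(vv') + \delta,
\]
where $\delta = 1$ if $uu'$ and $vv'$ are edges of the same bundle
and have different types, and $\delta = 0$ otherwise.
\end{claim}
\begin{proof}
By Claim~\ref{claim:unicoloured}, none of $uv'$, $vu'$, $vv'$ is bicoloured.
Suppose that $uv'$ is an edge, as it is when $u = v$ or $u' = v'$.
Then $\delta = 0$, the pair $(u', v')$ is linked,
and~\eqref{equation:offset} gives
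$\gamma(u, v) = \sigma(uv') + \sigma(vv')$ and
$\gamma(u', v') = \sigma(uu') + \sigma(uv')$.
Adding these proves the formula.
The case where $vu'$ is an edge is the same.

Otherwise $uu'$ and $vv'$ are independent, and extending ladders by one rung shows
\[
\Gamma(u', v') = \Gamma(u, v) + \sigma(uu') + \sigma(vv').
\]
If neither pair lies within a bank, we are done.
If one does, then $uu'$ and $vv'$ are edges of the same bundle
by Claim~\ref{claim:bundle}(a).
The definitions of offset and type then give the formula with
$\delta = c(uu') + c(vv')$.
\end{proof}

\subsection{Main part of the proof}

\paragraph{The NP-complete cases}
The problem $\LH(H)$ is clearly in NP.
Call an instance of $\LH(H^*)$ \emph{sided} if its vertices are split into two classes,
every edge joins the two classes, and the lists of the $i$th class
lie in the $i$th side of $H^*$.
Dropping the second coordinate in all lists turns a sided instance
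into an equivalent instance of $\LH(H)$.
If $K$ is an induced subgraph of $H^*$, then an instance of $\LH(K)$ is solved
by testing bipartiteness and solving two sided instances for each component.
So NP-hardness of $\LH(K)$ implies NP-hardness of $\LH(H)$.
This is a Turing reduction, but that is enough,
because $\LH(H)$ is known to be polynomial or NP-complete~\cite{Bulatov17,Zhuk20}.

The case of a chain in the next claim is due to~\cite{trees},
and our gadget extends the one used there.
\begin{claim}\label{claim:gadget}
If $H^*$ has a chain or a twisted chain, then $\LH(H)$ is NP-complete.
\end{claim}
\begin{proof}
Let the walk be $(u_0, v_0) \to \cdots \to (u_k, v_k)$,
and let $z$ be a witness of the special pair $(u_0, v_0)$.
We build a sided gadget with blue edges and four \emph{terminals} $p, p', q, q'$,
whose lists have one element each.
To \emph{complement} a terminal in a copy of the gadget is to change
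the colours of the edges of that copy at the terminal.
Start with a path $(w_0, \ldots, w_k)$ with $L(w_i) = \{u_i, v_i\}$,
and join $w_0$ to $q$ and $q'$, both with list $\{z\}$.

If $(v_k, u_k)$ is special with witness $z'$,
join $w_k$ to $p$ and $p'$, both with list $\{z'\}$.
If instead $(u_k, v_k)$ is twisted, take two ladders of different signs to it.
For each ladder, attach a new path to $w_k$ whose lists are
the earlier rungs in reverse order, followed by the top.
Let $p$ and $p'$ be the far ends of the two paths.
The image of $w_k$ determines which rail each path follows,
and the signs of the four rails add up to $1$.
So $s(p) + s(p')$ takes one value when $h(w_k) = u_k$
and the other when $h(w_k) = v_k$.
Complement $p'$ if necessary, so that the first value is $0$.

In both cases, any bits with $s(p) = s(p')$ can be realized with $h(w_k) = u_k$,
whereas $s(p) \neq s(p')$ requires $h(w_k) = v_k$ and can be realized with it.
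The gadget therefore has the following properties.
\begin{itemize}
\item Any bits on the terminals with $s(p) = s(p')$ extend to a solution.
Indeed, map each $w_i$ to $u_i$, choose the bits along the path starting from $w_k$,
and use that $zu_0$ is bicoloured.
\item If $s(p) \neq s(p')$, then $s(q) = s(q')$.
Indeed, $h(w_k) = v_k$, and the non-edges $u_iv_{i+1}$ give $h(w_0) = v_0$,
where $zv_0$ is unicoloured.
\item For each $b \in \Z$, some solution has $s(p) \neq s(p')$ and $s(q) = s(q') = b$.
Indeed, map each $w_i$ to $v_i$, and complement all bits if necessary.
\end{itemize}

Take two copies of the gadget that share $p$ and $p'$,
with $p'$ complemented in the second copy.
Exactly one of the copies sees different bits on $p$ and $p'$, and either one can.
So the bits on the remaining terminals $q_1, q_1', q_2, q_2'$
extend to a solution if and only if
$s(q_1) = s(q_1')$ or $s(q_2) = s(q_2')$.
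Now complement $q_1'$ and $q_2'$, and identify $q_1'$ with $q_2$.
The result says that the bits of three terminals with list $\{z\}$ are not all equal.
This gives a reduction from Not-All-Equal 3-SAT with positive literals,
which is NP-complete~\cite{Schaefer78}.
\end{proof}

An unbalanced 4-cycle of $H^*$ is an induced subgraph,
and Theorem~\ref{theorem:cycle} applies to it.
What remains is a clean $H^*$ with an invertible pair.
Hardness in the presence of an invertible pair is stated in~\cite{separable}.
We derive it here from the weakly balanced case,
so that the role of unbalanced cycles is explicit.
Two claims are needed.
\begin{claim}\label{claim:chordless}
Let $K$ be a bipartite signed graph whose unicoloured edges form a spanning cycle $C$.
If $K$ has an invertible pair and no chain, then $K = C$.
\end{claim}
\begin{proof}
Let $W$ be a closed directed walk through a pair and its reverse,
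and denote its pairs by $(u_i, v_i)$, with cyclic indices.
By skew-symmetry, the pairs $(v_i, u_i)$ lie in the same strong component.
As there is no chain, all these pairs are free.
Since $K$ is a single region, Claim~\ref{claim:wave} gives $\beta(u_i) = \beta(v_i)$.

The edge $v_iv_{i+1}$ is not bicoloured, because $v_{i+1} \notin \beta(u_i)$.
The edge $u_iu_{i+1}$ is not bicoloured, because $u_i \notin \beta(v_{i+1})$.
So the $u_i$ and the $v_i$ both walk along $C$.
If they all avoided some vertex of $C$, they would walk along a path.
The difference of the positions of $u_i$ and $v_i$ on that path
is even and nonzero, and it changes by at most $2$ in each step.
It could then never change sign, although $W$ contains a pair and its reverse.
Hence every vertex of $C$ occurs in $W$.

We have $(u_i, v_{i+2}) \to (u_{i+1}, v_{i+1})$, and so $u_i \not\prec v_{i+2}$.
By Claim~\ref{claim:wave}, $\beta(v_i) = \beta(u_i) \subseteq \beta(v_{i+2})$.
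Since $W$ is closed, $\beta$ is constant on each side of $K$.
If $ab$ were a bicoloured edge, then $b$ would have a bicoloured edge
to every vertex in the side of $a$, including its neighbours on $C$.
This is a contradiction.
\end{proof}

\begin{claim}\label{claim:substitution}
Let $K$ be a clean graph with a bundle.
If every proper induced subgraph of $K$ has a special min ordering, then so does $K$.
\end{claim}
\begin{proof}
Let $(X, Y)$ be the bundle, and
let $X_i$ and $Y_i$ be the sets of vertices of type $i$ in its banks.
Take a special min ordering of $K' = K - (X_1 \cup Y_1)$.
Let $x_0$ and $y_0$ be the smallest vertices of $X_0$ and $Y_0$.
Each has a neighbour in the other set, so $x_0y_0$ is an edge.
Insert $X_1$ just before $x_0$ and $Y_1$ just before $y_0$,
arranged by a min ordering of the subgraph induced by $X_1 \cup Y_1$.
The hinge belongs to $K'$, so Claim~\ref{claim:bundle}(a) shows that
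\begin{itemize}
\item[($*$)] every neighbour of $X$ outside $Y$ precedes all of $Y$,
and likewise with $X$ and $Y$ exchanged.
\end{itemize}
Let $\pi$ map $X_1$ to $x_0$ and $Y_1$ to $y_0$, and fix all other vertices.
It is weakly increasing, and by Claim~\ref{claim:bundle}(a)
it maps unicoloured edges to unicoloured edges
and bicoloured edges to bicoloured edges.
It maps non-edges to non-edges, except possibly those between $X$ and $Y$.

Let $ab$ and $a'b'$ be edges with $a < a'$ and $b' < b$,
where $a$ is in the side of $X$.
Then $\pi(a)\pi(b')$ is an edge, and so is $ab'$ unless $a \in X$ and $b' \in Y$.
In that case, ($*$) gives $b \in Y$ and $a' \in X$.
Type $1$ precedes type $0$ in both banks, so $ab$ and $a'b'$ have the same type,
and $ab'$ is an edge by the min ordering used for that type.
We thus have a min ordering of $K$.
At a vertex outside $X \cup Y$, it is special by the properties of $\pi$.
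At a vertex of $X$, the neighbours outside $Y$ are the same as at $x_0$,
with the same ones bicoloured.
By ($*$) they precede the neighbours in $Y$, which are unicoloured.
The same holds at a vertex of $Y$.
\end{proof}

We can now prove the second half of Theorem~\ref{theorem:main}.
We may assume that $H^*$ is clean and has no special min ordering.
Let $K$ be a minimal induced subgraph of $H^*$ with no special min ordering.
If $K$ is weakly balanced, then Theorem~\ref{theorem:special}(b) applies.
Otherwise let $C$ be a shortest unbalanced cycle of $K$,
and let $K_C$ be the subgraph induced by its vertices.
If $K_C$ had a special min ordering, then
Claim~\ref{claim:hexagon}, applied to $K_C$, would give a bundle in $K$,
and Claim~\ref{claim:substitution} would contradict the choice of $K$.
So $K_C$ has an invertible pair by Theorem~\ref{theorem:special}(a).
Then $K_C = C$ by Claim~\ref{claim:chordless},
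and Theorem~\ref{theorem:cycle} applies.
In every case $\LH(H)$ is NP-complete.

\paragraph{The polynomial cases}
From now on, $H^*$ is clean and has a special min ordering.
The relation $\prec$, linked pairs, offsets, and bundles are all invariant
under exchanging the sides of $H^*$.
We may therefore apply these notions to vertices of $H$
by placing the vertices in either side.
To check that an operation preserves $\sim$,
we place one tuple of arguments in each side.

Define a binary operation $f$ on $A$ by
\[
f((v, b), (u, a)) =
\begin{cases}
(v, b) & \mbox{if $u \not\prec v$,} \\
(u, b + \gamma(u, v)) & \mbox{if $u \prec v$ and $(u, v)$ is linked,} \\
(u, a) & \mbox{if $u \prec v$ and $(u, v)$ is not linked.}
\end{cases}
\]
\begin{claim}\label{claim:binary}
The operation $f$ is an idempotent polymorphism.
\end{claim}
\begin{proof}
Only the preservation of $\sim$ needs proof.
Let $(v, b) \sim (v', b')$ and $(u, a) \sim (u', a')$.
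There is nothing to show if $u \not\prec v$ and $u' \not\prec v'$.

Suppose that exactly one of the two pairs is forced, say $u \prec v$.
Then $uv'$ is an edge, since otherwise $(u, v) \to (u', v')$.
If it is bicoloured, we are done.
If it is unicoloured, then so is $vv'$, because $v \not\prec u$.
Hence $(u, v)$ is linked, and~\eqref{equation:offset} gives
$b + \gamma(u, v) + b' = \sigma(uv')$, as required.

Suppose that $u \prec v$ and $u' \prec v'$.
We are done if $uu'$ is bicoloured or if neither pair is linked.
Otherwise Claim~\ref{claim:transport} shows that both pairs are linked
and that $vv'$ is unicoloured.
We have $\delta = 0$ there by Claim~\ref{claim:bundle}(b), and so
$b + \gamma(u, v) + b' + \gamma(u', v') = \sigma(uu')$.
\end{proof}

Call a triple $t = ((u_1, a_1), (u_2, a_2), (u_3, a_3))$ \emph{reduced}
if all pairs $(u_i, u_j)$ are free.
We define an element $g_0(t) \in A$ for each reduced triple $t$ in three steps.
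Here $\mu$ is the operation of Theorem~\ref{theorem:majority},
and $\maj$ is the majority of three bits.
\begin{description}
\item[Step 1]
Call $t$ \emph{mixed} if two of the $u_j$ lie in the same bank $X$
and have different types.
There is at most one such bank.
If $t$ is not mixed, let $\tilde u_j = u_j$ for all $j$.
If it is mixed, let $I = \{ j \colon\ u_j \in X \}$,
and choose an index $i \in I$ as follows.
When $|I| = 2$, let $i = \min I$.
When $|I| = 3$, take a hinge $zz'$ with $z$ adjacent to $X$,
let $c_j$ be the type of $u_j$, and put $\alpha_j = a_j + \sigma(zu_j)$.
Then $i$ is the smallest index with
\[
c_i = \maj(\alpha_1, \alpha_2, \alpha_3)
+ \maj(\alpha_1 + c_1, \alpha_2 + c_2, \alpha_3 + c_3).
\]
Such an index exists because both types occur.
Let $\tilde u_j = u_i$ for $j \in I$, and $\tilde u_j = u_j$ for $j \notin I$.
\item[Step 2]
The vertex of $g_0(t)$ is $m = \mu(\tilde u_1, \tilde u_2, \tilde u_3)$.
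It is one of the $u_j$.
\item[Step 3]
Let $J = \{ j \colon\ (m, u_j) \mbox{ is linked} \}$, which is not empty,
and put $b_j = a_j + \gamma(m, u_j)$ for $j \in J$.
The bit of $g_0(t)$ is $\maj(b_1, b_2, b_3)$ if $|J| = 3$,
and it is $b_{\min J}$ otherwise.
\end{description}
By Claim~\ref{claim:bundle}(c), a change of hinge adds one constant to all $\alpha_j$
and one constant to all $c_j$, and so it does not change $i$.
Complementing all $a_j$ does not change $i$ either.
Hence $g_0$ is well defined and commutes with complementing all bits.

\begin{claim}\label{claim:ternary}
Let $t$ and $t'$ be reduced triples with $(u_j, a_j) \sim (u_j', a_j')$ for $j = 1, 2, 3$.
Then $g_0(t) \sim g_0(t')$.
\end{claim}
\begin{proof}
Primes denote the objects computed for $t'$.
We first show that $\tilde u_j\tilde u_j'$ is an edge for every $j$.

\emph{Case 1: one of the triples, say $t$, is mixed in a bank $X$,
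and some $u_ju_j'$ is an edge of the bundle $(X, Y)$.}
If $u_l \in X$ and $u_l' \notin Y$ for some $l$, then
$u_l' \prec u_j'$ by Claim~\ref{claim:bundle}(a), whereas $t'$ is reduced.
By this and the symmetric argument, $u_l \in X$ if and only if $u_l' \in Y$,
and the two vertices then have the same type.
So $t'$ is mixed in $Y$, and $I' = I$.
If $|I| = 3$, we use the same hinge for both triples and obtain
\begin{equation}\label{equation:alpha}
\alpha_l' = a_l' + \sigma(z'u_l')
= a_l + \sigma(u_lu_l') + \sigma(z'u_l') = \alpha_l + c_l.
\end{equation}
The two majorities in Step~1 are thus exchanged.
Hence $i' = i$ for either size of $I$,
and $\tilde u_l\tilde u_l'$ is $u_iu_i'$ or $u_lu_l'$ for each $l$.

\emph{Case 2: otherwise.}
Suppose that $\tilde u_j \neq u_j$.
Then both vertices lie in one bank, and $u_j'$ is not in the opposite bank.
By Claim~\ref{claim:bundle}(a), $\tilde u_ju_j'$ is an edge,
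and this is also true if $\tilde u_j = u_j$.
Suppose next that $\tilde u_j' \neq u_j'$.
Then these two vertices lie in one bank, and $u_j$ is not in the opposite bank.
Neither is $\tilde u_j$, since distinct banks are disjoint.
So $\tilde u_j\tilde u_j'$ is an edge, again by Claim~\ref{claim:bundle}(a).

It follows that $mm'$ is an edge.
If it is bicoloured, we are done, so let it be unicoloured.
As $t$ and $t'$ are reduced, the pairs $(m, u_j)$ and $(m', u_j')$ are free.
Claim~\ref{claim:transport}, applied in both directions, gives $J' = J$ and
\[
b_j + b_j' = \sigma(mm') + \delta_j \qquad (j \in J),
\]
where $\delta_j = 1$ only if $mm'$ and $u_ju_j'$ are edges of different types
in the same bundle.
If all $\delta_j$ are $0$, then the bits of $g_0(t)$ and $g_0(t')$
add up to $\sigma(mm')$, as required.

So assume that some $\delta_j$ is $1$, and let $(X, Y)$ be the bundle, with $m \in X$.
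Then $t$ is mixed in $X$, and we are in Case~1.
Since $m \in X$ is one of the $\tilde u_l$, we have $m = u_i$, and likewise $m' = u_i'$.
We show that $J = I$.
Pairs within a bank are linked, so $I \subseteq J$.
Suppose that $l \in J \setminus I$.
Then $u_l \notin X$ and $u_l' \notin Y$.
Since $u_l \not\prec m$ and $u_l' \not\prec m'$,
Claim~\ref{claim:bundle}(a) shows that $u_lm'$ and $u_l'm$ are non-edges.
Thus $u_lu_l'$ is independent of $mm'$,
and Claim~\ref{claim:independent} gives $u_l \in X$, a contradiction.

If $|I| = 2$, then the two bits are $b_i$ and $b_i'$, and $\delta_i = 0$.
If $|I| = 3$, then $b_l = \alpha_l + \sigma(zm)$ and $b_l' = \alpha_l' + \sigma(z'm')$
for all $l$.
By~\eqref{equation:alpha} and the choice of $i$, the two bits add up to
$c_i + \sigma(zm) + \sigma(z'm')$.
This equals $\sigma(mm')$, because $mm'$ has type $c_i$.
\end{proof}

We extend $g_0$ to all triples by using $f$.
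For $p_1, p_2, p_3 \in A$, let $F_i(p_1, p_2, p_3)$ be obtained by starting with $p = p_i$
and replacing $p$ by $f(p, p_j)$ for $j = 1, 2, 3, 1, 2, 3$ in turn.
Each $F_i$ is a polymorphism, being a composition of $f$ with itself.
A replacement either keeps $p$ or changes its vertex to a smaller one
in the special min ordering.
Either one of the two rounds changes nothing,
or the vertex changes twice and becomes the smallest of the three.
In both cases, no vertex of $p_1, p_2, p_3$ is related by $\prec$
to the final vertex from the left.
Hence $(F_1, F_2, F_3)$ maps every triple to a reduced triple,
and it fixes the reduced triples.
By Claim~\ref{claim:ternary},
\[
g = g_0(F_1, F_2, F_3)
\]
is a polymorphism, and it agrees with $g_0$ on reduced triples.

\begin{claim}\label{claim:majority}
If $p = (u, a)$ and $q = (v, b)$, where $(u, v)$ is free, then
$g(p, p, q) = g(p, q, p) = g(q, p, p) = p$.
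In particular, $g$ is idempotent.
\end{claim}
\begin{proof}
Each of the three triples is reduced.
If it is not mixed, then $m = u$ by the choice of $\mu$.
If it is mixed, then $|I| = 3$, and both majorities in Step~1
are decided by the two entries equal to $p$.
So $c_i$ is the type of $u$, and again $m = u$.
The two indices $j$ of the entries equal to $p$ belong to $J$ and have $b_j = a$.
Either they form the whole of $J$ or $|J| = 3$,
and in both cases the resulting bit is $a$.
\end{proof}

The first half of Theorem~\ref{theorem:main} follows from
Theorem~\ref{theorem:width} and our last claim.
\begin{claim}
No subalgebra of $(A; f, g)$ has a linear quotient with more than one element.
\end{claim}
\begin{proof}
Suppose that there is such a quotient.
Let $p = (u, a)$ and $q = (v, b)$ be elements of the subalgebra
with different images $\bar p$ and $\bar q$.

Assume first that $(u, v)$ is free.
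Write $g = r_1 + r_2 + r_3$ on the quotient, with $r_j$ acting on the $j$th argument.
Claim~\ref{claim:majority} gives $r_j(\bar q - \bar p) = 0$ for $j = 1, 2, 3$.
Adding these equations yields $\bar q = \bar p$, a contradiction.

We may therefore assume that $u \prec v$.
Write $f = r_1 + r_2$ on the quotient.
From $f(p, q) = p$ we get $r_2(\bar q - \bar p) = 0$,
and hence $f(\bar q, \bar p) = \bar q$.
So $p$ and $f(q, p)$ have different images.
But both have the vertex $u$, and $(u, u)$ is free,
which contradicts the previous paragraph.
\end{proof}

\section{Concluding remarks}\label{section:conclusion}
We have classified the list homomorphism problem for all signed graphs
by four obstructions in the bipartite double (Theorem~\ref{theorem:main}).
In the polynomial cases, unbalanced cycles of the double are very restricted:
each one without a unicoloured chord is a hexagon through a bundle
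(Claim~\ref{claim:hexagon}).
These cases have bounded width,
as do the polynomial list problems for digraphs~\cite{HR11}.
The classification conjectured by Kim and Siggers is the special case
without unbalanced cycles (Theorem~\ref{theorem:KS}).
Our proof does not use their further conjecture on
parity-symmetric orderings~\cite{KS23}, and we have not addressed it.

The following questions remain.
\begin{itemize}
\item Can the polynomial cases be solved, for fixed $H$,
in time linear in the size of the input?
\item What are the minimal signed graphs, under taking induced subgraphs,
that violate the conditions of Theorem~\ref{theorem:main}?
\item Is there a similar classification for gain graphs,
where $\Z$ is replaced by another finite group?
\end{itemize}

\end{document}
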